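\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\varrho}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{On phase transitions and uniform hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

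\begin{abstract}
We prove a converse to the Sinai--Ruelle--Bowen theorem on the absence of phase transitions. On every closed connected manifold of dimension at least two there is a $C^1$-open and dense set of diffeomorphisms, each of which either is transitive Anosov or has a first-order phase transition for a smooth potential. The transition survives perturbations of both the map and the potential. The same holds for volume-preserving diffeomorphisms in dimension at least three. Area-preserving surface diffeomorphisms are an exception: a generic non-Anosov one has phase transitions for a smooth potential, but no H\"older potential gives a transition of first order.
\end{abstract}
\maketitle

\section{Introduction}

The thermodynamic formalism of Sinai, Ruelle and Bowen studies a map $f$ through its pressure functions $t\mapsto P(f,t\varphi)$. A \emph{phase transition} is a point where such a function is not analytic, and it is of \emph{first order} if the function is not even differentiable there. A transitive Anosov diffeomorphism has no phase transition for any H\"older potential $\varphi$ (see \cite{Bowen,Ruelle}). Some regularity of $\varphi$ is needed, since merely continuous potentials produce transitions already on the full shift \cite{Hof}. The problem considered here is the converse one: does the absence of phase transitions for regular potentials characterize uniform hyperbolicity? Isolated counterexamples exist (Example~\ref{ex:exceptions}), so the question concerns typical diffeomorphisms.

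Bomfim and Carneiro \cite[Problem A]{BoC} asked which mechanisms create phase transitions for H\"older potentials in smooth dynamics, and treated local diffeomorphisms of the circle. Bomfim and Varandas \cite{BV} proved that a $C^1$-generic surface diffeomorphism is Anosov or has a first-order transition for a smooth potential. For generic non-Anosov area-preserving maps they found a transition for a potential built from the derivative, which in general is only continuous. They regarded a characterization on arbitrary manifolds as out of reach.

The best general result in higher dimension that we know of is due to Arbieto, Britto and Rego \cite{ABR}: a $C^1$-generic diffeomorphism is \emph{transitive} or has a phase transition for a H\"older potential. As in the dissipative part of \cite{BV}, the transition comes from a trapping region, which splits the ergodic measures into two separated families. This leaves open the robustly transitive non-Anosov diffeomorphisms, which appear in dimension three, and it says nothing about volume-preserving ones. The method cannot reach the transitive case, because for a generic transitive diffeomorphism the ergodic measures are dense among the invariant ones \cite{ABC}. First-order transitions are also known for special partially hyperbolic sets, where they come from gaps in the set of central exponents \cite{LOR,DGR}.

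We solve the problem in every dimension. In an open and dense subset of $\Diff^1(M)$, every diffeomorphism is transitive Anosov or has a first-order phase transition which is robust under $C^1$ perturbations of the map and $C^0$ perturbations of the potential. The same is true for volume-preserving diffeomorphisms if $\dim M\ge3$ (Theorem~\ref{thm:main}). In the cases left open by \cite{ABR} the transition occurs at some $t>0$. For $C^\infty$ maps it produces two ergodic equilibrium states (Corollary~\ref{cor:states}). For area-preserving surface diffeomorphisms the statement is false: generically all H\"older pressure functions are $C^1$. Nevertheless, in the generic non-Anosov case some smooth potential has a pressure function which is not $C^2$ on any interval (Theorem~\ref{thm:surface}). Thus, with or without a preserved volume, analyticity of the pressure generically characterizes transitive Anosov diffeomorphisms (Corollary~\ref{cor:analytic}).

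Our argument resembles an idea of Kulczycki, Kwietniak and Oprocha \cite[Section 5]{KKO}. A property expressed by averages ignores sets of times of small density, so it can be decided on a closed invariant set near which orbits spend almost all their time. In \cite{KKO} this set is the measure center, and tracing properties are passed from it to the whole space. Here a potential forces a set $K$ of our choice to play the role of the measure center for one of the phases (Theorem~\ref{thm:criterion}), and what we pass from $K$ to the manifold is a bound on the entropy of ergodic measures.

Under a dominated splitting, $K$ consists of a suitable horseshoe and a saddle of another index. For an ergodic measure living near $K$, and mostly near the saddle, the future of an orbit determines its past except at the rare times when the orbit is far from $K$. So its entropy is almost zero, although $K$ carries non-ergodic measures of positive entropy with the same proportions (Theorem~\ref{thm:dominated}). Without domination the bound comes from Ruelle's inequality, and the competing entropy comes from the horseshoes of Buzzi, Crovisier and Fisher \cite{BCF} (Theorem~\ref{thm:undominated}). Other effects of the coexistence of indices were found in \cite{SVY}, for specification, and in \cite{TY}, for measures of high entropy. The condition we put on the horseshoe is a form of the absence of strong connections studied in \cite{BC2}.

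\section{Preliminaries}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge2$, with distance $\dd$. The letter $\cD$ stands for $\Diff^1(M)$ or for the space $\Diff^1_\omega(M)$ of $C^1$ diffeomorphisms preserving a volume form $\omega$, with the $C^1$ topology. In the second, \emph{conservative}, case we take a metric whose volume is $\omega$. Perturbations are always made inside $\cD$. Measures are Borel probabilities with the weak$^*$ topology, and $C(M)$ has the supremum norm. We use \cite{Walters} for entropy theory and \cite{KH,BDV} for hyperbolic theory.

The \emph{pressure} of $\varphi\in C(M)$ is
\[
P(f,\varphi)=\sup_\mu\Big(h(f,\mu)+\int\varphi\,d\mu\Big),
\]
where $\mu$ runs over the invariant measures or, equivalently, over the ergodic ones. It is finite, convex and $1$-Lipschitz in $\varphi$, and $P(f,\varphi)=P(f^{-1},\varphi)$.

\begin{defn}
We say that $f\in\cD$ has a \emph{robust first-order phase transition}, and write $f\in\cT$, if there are a neighborhood $\cU$ of $f$, a nonempty open set $\Phi\subset C(M)$ and $c>0$ such that for all $g\in\cU$ and $\varphi\in\Phi$ the derivative of $t\mapsto P(g,t\varphi)$ jumps by at least $c$ at some $t_0\in\R$. If $t_0$ can always be taken positive, we write $f\in\cT_+$.
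\end{defn}

Note that $\Phi$ contains $C^\infty$ functions. The sets $\cT$ and $\cT_+$ are open and invariant under $f\mapsto f^{-1}$. The set $\cA$ of transitive Anosov elements of $\cD$ is open, and it is disjoint from $\cT$ by the Sinai--Ruelle--Bowen theorem.

The \emph{index} $\ind\gamma$ of a hyperbolic periodic orbit $\gamma$ is its stable dimension, and $\gamma$ is a \emph{saddle} if $0<\ind\gamma<d$. The invariant measure on $\gamma$ is denoted $\delta_\gamma$, and $\Delta(f,\gamma)$ is the sum of its positive Lyapunov exponents. A \emph{horseshoe} is a transitive, locally maximal hyperbolic Cantor set. Hyperbolic sets \emph{persist}: if an $f$-invariant measure $\mu$ is carried by finitely many disjoint hyperbolic sets, then every $g$ close to $f$ has an invariant measure close to $\mu$ with the same entropy.

An invariant splitting $TM=E\oplus F$ into nontrivial continuous bundles is \emph{$N$-dominated} if $\|Df^n|E_x\|\le\frac12\mathbf m(Df^n|F_x)$ for all $x$ and all $n\ge N$, where $\mathbf m(A)=\|A^{-1}\|^{-1}$. It is \emph{dominated} if this holds for some $N$. The same terms are used over compact invariant sets. Having a dominated splitting with a given $\dim E$ is an open condition on $f$, and $N$-domination passes to Hausdorff limits of invariant sets.

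For an invariant measure $\mu$ and $0\le k\le d$ put
\[
L_k(f,\mu)=\lim_{n\to\infty}\frac1n\int\log\|\wedge^kDf^n\|\,d\mu .
\]
This is affine in $\mu$. It is upper semicontinuous in $(f,\mu)$, because the limit is an infimum. For ergodic $\nu$ it is the sum of the $k$ largest exponents, so Ruelle's inequality reads
\begin{equation}\label{eq:ruelle}
h(f,\nu)\le\max_k L_k(f,\nu).
\end{equation}

A \emph{trapping region} is an open set $U\ne\emptyset,M$ with $f(\overline U)\subset U$. The map $f$ is chain transitive exactly when it has no trapping region. This is always so in the conservative case. Every hyperbolic periodic orbit of a chain transitive map is a saddle.

We will use five known results of $C^1$ dynamics.

\begin{thm}[{Franks' lemma, \cite{Franks}, \cite[Proposition 7.4]{BDP}}]\label{thm:franks}
For every neighborhood $\cU$ of $f\in\cD$ there is $\eps>0$ with the following property. Let $g\in\cD$ be close enough to $f$, let $X$ be a finite set, and for $x\in X$ let $A_x\colon T_xM\to T_{g(x)}M$ be $\eps$-close to $Dg(x)$, and volume-preserving in the conservative case. Then some element of $\cU$ agrees with $g$ on $X$ and outside an arbitrarily small neighborhood of $X$, and has derivative $A_x$ at each $x\in X$.
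\end{thm}

\begin{rem}\label{rem:push}
By an arbitrarily small perturbation, the zero exponents of a periodic orbit can be made all positive, or all negative, without changing the signs of the others. It suffices to compose the derivative at one point with a map which is a homothety on the central space and on its invariant complement. In the conservative case we need some exponent to be nonzero, so that this map can have determinant one. That is automatic under a dominated splitting.
\end{rem}

\begin{thm}[\cite{BC,ArBC}]\label{thm:BC}
There is a residual set $\cR\subset\cD$ such that every chain transitive $f\in\cR$ has saddles, the homoclinic class of each saddle is $M$, and saddles of equal index are homoclinically related.
\end{thm}

\begin{thm}[\cite{Aoki,Hayashi,AC}]\label{thm:star}
If all periodic orbits of all maps in a neighborhood of $f\in\cD$ are hyperbolic, then $f$ satisfies Axiom A and has no cycles. In particular, if $f$ is also chain transitive, then $f\in\cA$.
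\end{thm}

Let $\sigma_i(f,\gamma)$ be the sum of the $i$ smallest exponents of a periodic orbit $\gamma$. Let $I(f)$ consist of $0$, $d$ and the numbers $\dim E$ for all dominated splittings $TM=E\oplus F$.

\begin{thm}[{\cite[Theorems 1 and 2]{BB}}]\label{thm:BB}
Let $\gamma_n$ be periodic orbits of $f\in\cD$ converging to $M$ in the Hausdorff metric, and let $\cU$ be a neighborhood of $f$. The following holds for large $n$. If $(\tau_i)_{i=0}^d$ is a convex sequence with $\tau_i\ge\sigma_i(f,\gamma_n)$ for all $i$ and with equality for $i\in I(f)$, then there is $g\in\cU$, equal to $f$ on $\gamma_n$ and outside an arbitrarily small neighborhood of $\gamma_n$, such that $\sigma_i(g,\gamma_n)=\tau_i$ for all $i$.
\end{thm}

The conservative case follows from the other one. Divide each new derivative along $\gamma_n$ by the $d$-th root of its determinant, which does not change the exponents because $\tau_d=0$, and apply Theorem~\ref{thm:franks}.

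\begin{thm}[{\cite[Main Theorem]{BCF}}]\label{thm:BCF}
For every neighborhood $\cU$ of $f\in\Diff^1_\omega(M)$ there is $N$ with the following property. If a periodic orbit $\gamma$ has period at least $N$ and no $N$-dominated splitting, then some $g\in\cU$ has a horseshoe of topological entropy at least $\Delta(f,\gamma)$. The horseshoe and the support of $g\circ f^{-1}$ can be taken in an arbitrarily small neighborhood of $\gamma$.
\end{thm}

The orbits required by the last two theorems come from a standard construction, in which a detour of small density is inserted into an orbit.

\begin{lem}\label{lem:tour}
Let $f\in\cR$ be chain transitive, let $O_1,\dots,O_m$ be saddles of the same index, and let $w_j\ge0$ have sum one. Then there are saddles $\gamma_n$ converging to $M$ in the Hausdorff metric such that $\delta_{\gamma_n}\to\sum w_j\delta_{O_j}$ and $\Delta(f,\gamma_n)\to\sum w_j\Delta(f,O_j)$.
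\end{lem}

\begin{proof}
By Theorem~\ref{thm:BC} there is a $1/n$-dense horseshoe containing all $O_j$. By shadowing, for large $N$ it contains a periodic orbit which follows each $O_j$ for about $w_jN$ iterates and then makes a $2/n$-dense tour. The tour and the transitions have length bounded independently of $N$. As $N\to\infty$, the measures on these orbits tend to $\sum w_j\delta_{O_j}$. On the horseshoe $\Delta$ is the average of the continuous function $\log|\det Df|E^u|$, so it converges too. Now choose $N=N(n)$ large enough.
\end{proof}

\section{A criterion for phase transitions}

A corner appears in a pressure function when a non-ergodic measure has more entropy than all ergodic measures with a comparable or larger average.

\begin{lem}\label{lem:corner}
Let $g\in\cD$, $\varphi\in C(M)$, $s<s'$ and $H\ge0$. Assume that
\begin{enumerate}
\item every ergodic $\nu$ with $\int\varphi\,d\nu\ge s$ has $h(g,\nu)\le H$,
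\item some invariant $\mu$ has $\int\varphi\,d\mu>s'$ and $h(g,\mu)>H$.
\end{enumerate}
Then the derivative of $t\mapsto P(g,t\varphi)$ jumps by at least $s'-s$ at some $t_0>0$.
\end{lem}

\begin{proof}
Let $P_-(t)$ and $P_+(t)$ be the suprema of $h(g,\nu)+t\int\varphi\,d\nu$ over the ergodic $\nu$ with $\int\varphi\,d\nu<s$ and with $\int\varphi\,d\nu>s'$, respectively. Some ergodic component of $\mu$ has average above $s'$. Some component has entropy above $H$, hence average below $s$. So both functions are finite and $P_+(0)\le H<P_-(0)$.

For $t\ge0$ the remaining ergodic measures contribute at most $H+ts'$, which by (2) is less than $P(g,t\varphi)$. Thus $P(g,t\varphi)=\max\{P_-(t),P_+(t)\}$ for $t\ge0$. The slopes of the convex function $P_-$ are at most $s$, and those of $P_+$ are at least $s'$. Their graphs therefore cross at exactly one $t_0>0$, and the required jump occurs there.
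\end{proof}

\begin{defn}\label{def:ceiling}
Let $K_0,K_1$ be disjoint nonempty compact invariant sets of $f\in\cD$, and let $0<s<1$. A number $H\ge0$ is an \emph{entropy ceiling} for $(f,K_0,K_1,s)$ if $\limsup h(g_n,\nu_n)\le H$ whenever $g_n\to f$ in $\cD$, each $\nu_n$ is ergodic for $g_n$, and $\nu_n$ converges to a measure $\nu$ with $\nu(K_0\cup K_1)=1$ and $\nu(K_1)\ge s$.
\end{defn}

\begin{thm}\label{thm:criterion}
Let $H$ be an entropy ceiling for $(f,K_0,K_1,s)$. Let $f_n\to f$, and let $\mu_n$ be an $f_n$-invariant measure carried by finitely many disjoint hyperbolic sets. Assume that $\mu_n\to\mu$ and
\[
\mu(K_0\cup K_1)=1,\qquad \mu(K_1)>s,\qquad \liminf h(f_n,\mu_n)>H.
\]
Then $f_n\in\cT_+$ for all large $n$.
\end{thm}

\begin{proof}
Fix $s<s'<\mu(K_1)$ and $H<H'<\liminf h(f_n,\mu_n)$. Put $K=K_0\cup K_1$. Take a continuous $\chi\colon M\to[0,1]$ equal to $0$ on $K_0$ and to $1$ on $K_1$, and let
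\[
\varphi_k(x)=\chi(x)-k\,\dd(x,K).
\]
We claim that for some $k$ the following holds: if $g$ is $1/k$-close to $f$ and $\nu$ is ergodic for $g$ with $\int\varphi_k\,d\nu\ge s-1/k$, then $h(g,\nu)\le H'$. Otherwise there are counterexamples $(g_k,\nu_k)$ for all $k$. They satisfy
\[
\int\dd(x,K)\,d\nu_k\le 2/k\quad\text{and}\quad\int\chi\,d\nu_k\ge s-1/k.
\]
Every limit point $\nu$ of $(\nu_k)$ then has $\nu(K)=1$ and $\nu(K_1)\ge s$, which contradicts the definition of $H$.

Fix such a $k$. For large $n$ the map $f_n$ is $1/(2k)$-close to $f$, and we have $\int\varphi_k\,d\mu_n>s'$ and $h(f_n,\mu_n)>H'$. By the claim and the persistence of hyperbolic sets, Lemma~\ref{lem:corner} applies with the constants $s,s',H'$ to all $g$ close to $f_n$ and all $\varphi$ close to $\varphi_k$.
\end{proof}

\section{Under a dominated splitting}\label{sec:dominated}

In this section we assume that $f\in\cD$ has a dominated splitting $TM=E\oplus F$ and saddles $O,\gamma$ with
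\[
\ind O=\dim E<\ind\gamma .
\]
Along $O$ the bundles $E$ and $F$ are the stable and unstable ones. Along $\gamma$ the bundle $E$ is tangent to a strong stable manifold $W^{ss}(\gamma)\subset W^s(\gamma)$ of smaller dimension. We also assume that $\gamma$ has a transverse homoclinic point $z\notin W^{ss}(\gamma)$.

Fix a common multiple $\ell$ of the periods of $O$ and $\gamma$, put $T=f^\ell$, and define
\[
a(x)=2\|DT|E_x\|,\qquad b(x)=\tfrac12\mathbf m(DT|F_x).
\]
We take $\ell$ so large that
\begin{equation}\label{eq:ab}
a<b\ \text{ on }M,\qquad a<1\ \text{ on }O\cup\gamma,\qquad b>1\ \text{ on }O .
\end{equation}

\subsection{Flat and steep pairs}

For nearby points $x,y$ write $\exp_x^{-1}y=v^E+v^F$, with $v^E\in E_x$ and $v^F\in F_x$. The quantity $D(x,y)=\max\{|v^E|,|v^F|\}$ is uniformly comparable to $\dd(x,y)$. We call the pair $(x,y)$ \emph{flat} if $|v^F|\le|v^E|$, and \emph{steep} otherwise. Flatness is a closed condition. These notions always refer to the splitting of $f$.

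\begin{lem}\label{lem:pairs}
There are $r>0$ and a neighborhood $\cU$ of $f$ such that if $g\in\cU$, $S=g^\ell$ and $\dd(x,y)\le r$, then:
\begin{enumerate}
\item if $(x,y)$ is steep, then so is $(Sx,Sy)$, and $D(Sx,Sy)\ge b(x)D(x,y)$;
\item if $(Sx,Sy)$ is flat, then so is $(x,y)$, and $D(Sx,Sy)\le a(x)D(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=\exp_x^{-1}y$ and $w=\exp_{Sx}^{-1}Sy$. Since $a<b$, it is enough to have $|w^E|\le a(x)D(x,y)$ for all pairs, and $|w^F|\ge b(x)D(x,y)$ for steep pairs.

Consider sequences $g_n\to f$ and $x_n\ne y_n$ with $\dd(x_n,y_n)\to0$. Along a subsequence $x_n\to x$ and $v_n/D(x_n,y_n)\to u$, where $\max\{|u^E|,|u^F|\}=1$. Then $w_n/D(x_n,y_n)\to DT(x)u$. The $E$-component of this vector has length at most $a(x)/2$. If the pairs are steep, then $|u^F|=1$, and the $F$-component has length at least $2b(x)$. Hence there is no sequence of counterexamples.
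\end{proof}

Shrinking $\cU$, we fix a Lipschitz constant $L\ge1$ for all the maps $g^{-\ell}$, $g\in\cU$. The lemma remains true if $r$ is decreased. We call $(x,y)$ a \emph{strong pair} for $S$ if $x\ne y$ and, for all $j\ge0$, we have $\dd(S^jx,S^jy)\le r$ and $(S^jx,S^jy)$ is flat.

\begin{lem}\label{lem:horseshoe}
If $r$ is small enough, then $f$ has a horseshoe $\Lambda$ disjoint from $O$ such that $\Lambda\cup O$ contains no strong pair for $T$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the union of $\gamma$ and the orbit of $z$. By the Birkhoff--Smale theorem there are horseshoes $\Lambda_1\supset\Lambda_2\supset\cdots$, disjoint from $O$, whose intersection is $\Gamma$. Take $r$ smaller than an expansivity constant of $T|\Lambda_1$, than $\dd(\Lambda_1,O)$, and than all distances between distinct points of $O\cup\gamma$. Then no strong pair in $\Lambda_1\cup O$ involves a point of $O$.

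Suppose first that $\Gamma$ contains a strong pair $(x,y)$. Then $T^jx$ and $T^jy$ converge to the same point $p\in\gamma$. Choose $\sigma$ with $a(p)<\sigma<\min\{1,b(p)\}$. By Lemma~\ref{lem:pairs}(2),
\begin{equation}\label{eq:rate}
\dd(T^jx,T^jy)\le C\sigma^j\qquad(j\ge0)
\end{equation}
for some $C$. The number $\sigma$ separates the moduli of the eigenvalues of $DT(p)$ on $E$ from those on $F$. So every point whose $T$-orbit tends to $p$ at rate $\sigma$ lies in $W^{ss}(\gamma)$, and no point of the orbit of $z$ does so. In particular neither $x$ nor $y$ equals $p$, and both lie on the orbit of $z$. Since \eqref{eq:rate} is symmetric, we may assume that $y=f^kx$ with $k>0$. As $f$ is Lipschitz,
\[
\dd(T^jx,T^{j+k}x)\le\sum_{i=0}^{\ell-1}\dd(f^{ik}T^jx,f^{ik}T^jy)\le C'\sigma^j .
\]
Summing over $j,j+k,j+2k,\dots$ gives $\dd(T^jx,p)\le C''\sigma^j$, a contradiction.

Now suppose that every $\Lambda_n$ contains a strong pair. Iterate it backwards, and stop just before its distance first exceeds $r$. This moment exists by expansivity. By Lemma~\ref{lem:pairs}(2) we obtain a strong pair in $\Lambda_n$ at distance at least $r/L$. A limit point of these pairs is a strong pair in $\Gamma$, which is impossible. So we can take $\Lambda=\Lambda_n$ for some $n$.
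\end{proof}

\subsection{Absence of strong pairs implies loss of entropy}

Fix $r$ and $\Lambda$ as in Lemma~\ref{lem:horseshoe}. By \eqref{eq:ab} there is $s\in(0,1)$ such that every measure $m$ with $m(O)\ge s$ satisfies
\begin{equation}\label{eq:signs}
\int\log a\,dm<0<\int\log b\,dm .
\end{equation}
The next lemma is the main step.

\begin{lem}\label{lem:collapse}
Zero is an entropy ceiling for $(f,\Lambda,O,s)$.
\end{lem}

\begin{proof}
Put $K=\Lambda\cup O$, and let $g_n,\nu_n,\nu$ be as in Definition~\ref{def:ceiling}. Let $S_n=g_n^\ell$, and let $m_n$ be an ergodic component of $\nu_n$ for $S_n$. Then
\[
\nu_n=\frac1\ell\sum_{i=0}^{\ell-1}(g_n^i)_*m_n,\qquad h(S_n,m_n)=\ell\,h(g_n,\nu_n).
\]
It suffices to prove that $h(S_n,m_n)\to0$ along every subsequence on which $m_n$ converges, say to $m$. Since $K$ and $O$ are $f$-invariant, $m(K)=\nu(K)=1$ and $m(O)=\nu(O)\ge s$. So we may assume that every $m_n$ satisfies \eqref{eq:signs} and that $g_n\in\cU$. By the ergodic theorem, the $S_n$-invariant set $G_n$ of points $x$ with
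\[
\prod_{i=0}^{j-1}b(S_n^ix)\to\infty\quad\text{and}\quad\prod_{i=1}^{j}a(S_n^{-i}x)\to0\qquad(j\to\infty)
\]
has full measure. For $x\in G_n$ and $y\in M$ we have two consequences.
\begin{enumerate}
\item[(A)] If $y\ne x$ and $\dd(S_n^jx,S_n^jy)\le r$ for all $j\ge0$, then $(x,y)$ is a strong pair for $S_n$.
\item[(B)] If $\dd(S_n^jx,S_n^jy)\le r$ for all $j\in\Z$, then $y=x$.
\end{enumerate}
Indeed, if one of the pairs in (A) were steep, then $D(S_n^jx,S_n^jy)$ would tend to infinity by Lemma~\ref{lem:pairs}(1). In (B) all the pairs are flat by (A), so Lemma~\ref{lem:pairs}(2) gives
\[
D(x,y)\le D(S_n^{-j}x,S_n^{-j}y)\prod_{i=1}^ja(S_n^{-i}x)\longrightarrow0 .
\]

The compact set $K$ is totally disconnected. Hence there is a finite Borel partition $\cP$ of $M$ into sets of diameter at most $r/L$ such that each point of $K$ lies in the interior of its atom. By (B), $\cP$ is a two-sided generator for $(S_n,m_n)$. Therefore
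\[
h(S_n,m_n)=H_{m_n}(\cP\mid\cP_n^+),\qquad\text{where }\ \cP_n^+=\bigvee_{j\ge1}S_n^{-j}\cP .
\]

We claim that $K$ has an open neighborhood $W$ such that, for all large $n$, any two points of $W\cap G_n$ in the same atom of $\cP_n^+$ are in the same atom of $\cP$. Suppose not. Then along a subsequence we find $x_n,y_n\in G_n$, in the same atom of $\cP^+_n$ but in different atoms of $\cP$, which converge to points $x,y\in K$. By the choice of $\cP$ we have $x\ne y$. Moreover $\dd(S_n^jx_n,S_n^jy_n)\le r/L$ for $j\ge1$, and hence $\dd(x_n,y_n)\le r$. By (A), $(x_n,y_n)$ is a strong pair for $S_n$. Passing to the limit for each fixed $j$, we see that $(x,y)$ is a strong pair for $T$. This contradicts Lemma~\ref{lem:horseshoe} and proves the claim.

Let $\cW=\{W,M\setminus W\}$. By the claim, the partition $\cW\vee\cP_n^+$ determines $\cP$ on $W$, up to a null set. Thus
\begin{align*}
h(S_n,m_n)&\le H_{m_n}(\cW)+H_{m_n}(\cP\mid\cW\vee\cP_n^+)\\
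&\le H_{m_n}(\cW)+m_n(M\setminus W)\log\#\cP .
\end{align*}
Since $W$ is open and $m(W)=1$, we have $m_n(W)\to1$. Both terms tend to zero.
\end{proof}

\begin{thm}\label{thm:dominated}
Let $f\in\cD$ have a dominated splitting $TM=E\oplus F$, a saddle of index $\dim E$, and a saddle $\gamma$ of larger index with a transverse homoclinic point outside the strong stable manifold of $\gamma$ tangent to $E$. Then $f\in\cT_+$.
\end{thm}

\begin{proof}
Let $\mu_\Lambda$ be the measure of maximal entropy on $\Lambda$, and let $s<u<1$. The measure $\mu=(1-u)\mu_\Lambda+u\delta_O$ has positive entropy. By Lemma~\ref{lem:collapse} we can apply Theorem~\ref{thm:criterion} with $H=0$, $f_n=f$ and $\mu_n=\mu$.
\end{proof}

\section{Without a dominated splitting}

In this section $\cD=\Diff^1_\omega(M)$. Let $\cN$ be the interior of the set of maps in $\cD$ with no dominated splitting on $M$. We first put Theorem~\ref{thm:BCF} in the form we need.

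\begin{lem}\label{lem:fat}
Let $O_1,\dots,O_m$ be saddles of $f\in\cN$. There are $f_n\to f$ and $f_n$-invariant measures $\mu_{1,n},\dots,\mu_{m,n}$, carried by disjoint horseshoes, such that for every $j$
\[
\mu_{j,n}\to\delta_{O_j}\quad\text{and}\quad\liminf_{n\to\infty}h(f_n,\mu_{j,n})\ge\Delta(f,O_j).
\]
\end{lem}

\begin{proof}
Saddles and their exponents vary continuously, so by a diagonal argument we may assume that $f\in\cR$. Apply Lemma~\ref{lem:tour} to each $O_j$ separately. We get saddles $\gamma_{j,n}\to M$ with $\delta_{\gamma_{j,n}}\to\delta_{O_j}$ and $\Delta(f,\gamma_{j,n})\to\Delta(f,O_j)$. Their periods tend to infinity, so we may take them distinct for distinct $j$. For each $N$, they have no $N$-dominated splitting when $n$ is large, since otherwise $M$ would have one.

Apply Theorem~\ref{thm:BCF} in disjoint neighborhoods of $\gamma_{1,n},\dots,\gamma_{m,n}$, each a union of small disjoint balls. This gives $f_n\to f$ with horseshoes of entropy at least $\Delta(f,\gamma_{j,n})$. Let $\mu_{j,n}$ be their measures of maximal entropy. If the balls are small enough, then every orbit in the $j$-th horseshoe visits them in the cyclic order of $\gamma_{j,n}$. So $\mu_{j,n}$ can be made as close to $\delta_{\gamma_{j,n}}$ as we wish.
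\end{proof}

\begin{thm}\label{thm:undominated}
If $d\ge3$, then $\cT_+\cap\cN$ is dense in $\cN$.
\end{thm}

\begin{proof}
Start with a map in $\cN\cap\cR$. By Lemma~\ref{lem:tour} it has two distinct saddles $O_0,O_1$ to which Theorem~\ref{thm:BB} applies, with a prescribed small size of perturbation. For both of them $\sigma_0=\sigma_d=0$, and $\sigma_i<0$ for $0<i<d$. So for small $\theta>0$ there is a perturbation $f\in\cN$ whose exponents are
\[
(-2\theta,\dots,-2\theta,\,2(d-1)\theta)\ \text{ on }O_0,\qquad(-(d-1)\theta,\,\theta,\dots,\theta)\ \text{ on }O_1 .
\]
Put $H=(d-1)\theta$. Then $\Delta(f,O_0)=2H$ and $\Delta(f,O_1)=H$.

An invariant measure on $O_0\cup O_1$ has the form $\nu=(1-u)\delta_{O_0}+u\delta_{O_1}$. We have $L_0(f,\nu)=L_d(f,\nu)=0$ and
\[
L_k(f,\nu)=2(1-u)(d-k)\theta+uk\theta\qquad(0<k<d).
\]
This equals $k\theta\le H$ at $u=1$. At $u=2/3$ it equals $2d\theta/3$, which is at most $H$ because $d\ge3$. Hence $\max_kL_k(f,\nu)\le H$ for $u\ge2/3$. By \eqref{eq:ruelle} and the upper semicontinuity of $L_k$, the number $H$ is an entropy ceiling for $(f,O_0,O_1,2/3)$.

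Take $f_n$, $\mu_{0,n}$ and $\mu_{1,n}$ from Lemma~\ref{lem:fat}, and put $\mu_n=\frac14\mu_{0,n}+\frac34\mu_{1,n}$. Then $\mu_n\to\frac14\delta_{O_0}+\frac34\delta_{O_1}$ and $\liminf h(f_n,\mu_n)\ge\frac54H$. By Theorem~\ref{thm:criterion}, $f_n\in\cT_+$ for large $n$.
\end{proof}

\section{The dichotomy}

The easy case is a robust version of \cite[Theorem A]{ABR}, with essentially the same proof.

\begin{lem}\label{lem:trapping}
If $f\in\cD$ is not chain transitive, then $f\in\cT$.
\end{lem}

\begin{proof}
Let $U$ be a trapping region, and let $V\subset U$ be a compact neighborhood of $f(\overline U)$. For $g$ close to $f$ we have $g(\overline U)\subset V$. Then every ergodic measure of $g$ is carried by $V$ or by $M\setminus U$, and both kinds occur. If $\varphi>3/4$ on $V$ and $\varphi<1/4$ on $M\setminus U$, then $P(g,t\varphi)$ is the maximum of two convex functions of $t$, one with slopes at least $3/4$ and one with slopes at most $1/4$. Their graphs cross.
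\end{proof}

Let $\cC$ be the interior in $\cD$ of the set of chain transitive maps. In the conservative case $\cC=\cD$.

\begin{thm}\label{thm:main}
Let $\cD=\Diff^1(M)$, or let $\cD=\Diff^1_\omega(M)$ with $d\ge3$. Then the set $\cA$ of transitive Anosov diffeomorphisms and the set $\cT$ of diffeomorphisms with a robust first-order phase transition are disjoint open sets whose union is dense in $\cD$. Moreover, $(\cA\cup\cT_+)\cap\cC$ is dense in $\cC$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:trapping} it is enough to show that every nonempty open set $\cU\subset\cC$ disjoint from $\cA$ meets $\cT_+$. In the conservative case, Theorem~\ref{thm:undominated} does this if $\cU$ meets $\cN$. So in that case we may shrink $\cU$ and assume that all its elements have a dominated splitting. We now produce the hypotheses of Theorem~\ref{thm:dominated}.

\emph{Step 1: a saddle whose index matches a dominated splitting.} Take $f\in\cU\cap\cR$, and shrink $\cU$ around $f$ so that $I(f)\subset I(g)$ for all $g\in\cU$. By Lemma~\ref{lem:tour} there are saddles $\gamma_n\to M$. Apply Theorem~\ref{thm:BB} to the sequence $(\tau_i)$ which agrees with $\sigma_i(f,\gamma_n)$ on $I(f)$ and is affine between consecutive elements of $I(f)$. We obtain a map in $\cU$ with a periodic orbit $O$ whose ordered exponents change value only at positions in $I(f)$. So the number $i$ of its negative exponents belongs to $I(f)$.

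By Remark~\ref{rem:push} we can make $O$ hyperbolic of index $i$ without leaving $\cU$. By chain transitivity $0<i<d$. Hence, on a nonempty open set $\cU_1\subset\cU$, there are a dominated splitting $E\oplus F$ and a saddle of index $i=\dim E$.

\emph{Step 2: a saddle of another index.} By Theorem~\ref{thm:star}, some map in $\cU_1$ has a non-hyperbolic periodic orbit. By Remark~\ref{rem:push} it can be made hyperbolic with either of two different indices, and one of them is not $i$. So on a nonempty open set $\cU_2\subset\cU_1$ there is a saddle $\gamma$ with $\ind\gamma\ne i$. Passing to inverses if necessary, which exchanges the roles of $E$ and $F$, we assume that $\ind\gamma>i$.

\emph{Step 3: the homoclinic point.} Take $f\in\cU_2\cap\cR$. By Theorem~\ref{thm:BC}, $\gamma$ has a transverse homoclinic point $z$. Let $B$ be a small closed ball around $z$ which misses $\gamma$ and the rest of the orbit of $z$. Since $\dim W^{ss}(\gamma)<\dim W^s(\gamma)$, there are points $z'\in W^s(\gamma)\setminus W^{ss}(\gamma)$ arbitrarily close to $z$ along $W^s(\gamma)$. For such $z'$ the points $f^n(z')$, $n\ge1$, avoid $B$.

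Let $\tau\in\cD$ be supported in $B$, with $\tau(z)=z'$. It can be chosen to tend to the identity as $z'\to z$. Put $g=\tau\circ f$. Under $g$, the point $z'$ has the past that $z$ had under $f$, and its own future is unchanged. So it is homoclinic to $\gamma$ and does not lie in the strong stable manifold. Its unstable and stable tangent spaces are $D\tau(T_zW^u(\gamma))$ and $T_{z'}W^s(\gamma)$, which are transverse when $z'$ is close to $z$. Then $g\in\cU_2$, and $g\in\cT_+$ by Theorem~\ref{thm:dominated}.
\end{proof}

\begin{cor}\label{cor:states}
A $C^\infty$ diffeomorphism in the open and dense set $\cA\cup\cT$ of Theorem~\ref{thm:main} has a unique equilibrium state for every $C^\infty$ potential if and only if it is transitive Anosov. If it lies in $\cT_+$, then some $C^\infty$ potential has two ergodic equilibrium states with different entropies.
\end{cor}

\begin{proof}
For $f\in\cA$ see \cite{Bowen}. For $f\in\cT$ take a smooth $\varphi$ whose pressure function has a corner at $t_0$. Entropy is upper semicontinuous \cite{Newhouse}, so equilibrium states of $t\varphi$ exist. Their limit points as $t\uparrow t_0$ and as $t\downarrow t_0$ are equilibrium states of $t_0\varphi$, whose $\varphi$-averages are the two one-sided derivatives. Passing to ergodic components, we get two ergodic equilibrium states with different $\varphi$-averages. If $t_0\ne0$, their entropies differ as well.
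\end{proof}

\section{The area-preserving case}

Now let $d=2$ and $\cD=\Diff^1_\omega(M)$. Here a dominated splitting is necessarily hyperbolic, so $\cA\cup\cN$ is open and dense. Write $\lambda=L_1$ and $\lambda(f,\gamma)=\lambda(f,\delta_\gamma)=\Delta(f,\gamma)$. Define
\[
Q(f,\varphi)=\max_\mu\Big(\lambda(f,\mu)+\int\varphi\,d\mu\Big),
\]
where $\mu$ runs over the invariant measures. This is upper semicontinuous in $f$, and $P\le Q$ by \eqref{eq:ruelle}. Formulas for the generic pressure in terms of exponents were obtained by Hui \cite{Hui}, following \cite{BCF}. Our aim is to control the shape of the pressure by prescribing small increases of the exponents.

The first lemma is a version of the approximation results of \cite{ABC}.

\begin{lem}\label{lem:approx}
There is a residual set $\cR'\subset\cN\cap\cR$ such that for every $f\in\cR'$ and every invariant measure $\mu$ there are saddles $\gamma_n$ with $\delta_{\gamma_n}\to\mu$ and $\liminf\lambda(f,\gamma_n)\ge\lambda(f,\mu)$.
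\end{lem}

\begin{proof}
Let $Z(f)$ be the closure of the set of pairs $(\delta_\gamma,u)$, where $\gamma$ is a saddle and $0\le u\le\lambda(f,\gamma)$. This compact set depends lower semicontinuously on $f$. Let $\cR'$ be the set of its continuity points in $\cN\cap\cR$, and fix $f\in\cR'$. We must show that $(\mu,\lambda(f,\mu))\in Z(f)$. By Lemma~\ref{lem:tour} the set $Z(f)$ is convex, so we may assume that $\mu$ is ergodic. By continuity, it is enough to find suitable saddles for small perturbations of $f$.

If $\mu$ is not periodic, the ergodic closing lemma \cite{Mane,Arnaud} gives a small perturbation with a periodic orbit of large period $n$ which closely follows $n$ iterates of a $\mu$-typical point $x$. By Theorem~\ref{thm:franks} we can arrange that its return matrix $A$, in an orthonormal basis, has norm $\|Df^n(x)\|$. Any neighborhood of the identity in $SL(2,\R)$ spans the space of $2\times2$ matrices. So it contains $B$ with $|\operatorname{tr}BA|\ge c\|A\|$, where $c>0$ depends only on the neighborhood. Replacing $A$ by $BA$, we get a periodic measure close to $\mu$ with exponent at least $\lambda(f,\mu)-o(1)$.

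It remains to treat the case in which this orbit, or the periodic orbit carrying $\mu$, is not hyperbolic. Its return matrix is then a limit of matrices of finite order. By Theorem~\ref{thm:franks} and local linearization (see \cite[Section 3]{BCF}), a small perturbation makes some iterate the identity near the orbit. Another application of Theorem~\ref{thm:franks} turns a nearby periodic orbit into a saddle.
\end{proof}

\begin{lem}\label{lem:raise}
Let $f\in\cR'$, and let $\cU\subset\cN$ be an open neighborhood of $f$. There is $\kappa>0$ with the following property. Given distinct saddles $\gamma_1,\dots,\gamma_m$ and numbers $c_j\in[0,\kappa]$, put
\[
R(\varphi)=\max\Big\{Q(f,\varphi),\ \max_j\Big(\lambda(f,\gamma_j)+c_j+\int\varphi\,d\delta_{\gamma_j}\Big)\Big\}.
\]
Then for every compact $\cK\subset C(M)$ and every $\eta>0$ there is a nonempty open set of maps $g\in\cU$ such that $|P(g,\varphi)-R(\varphi)|<\eta$ for all $\varphi\in\cK$.
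\end{lem}

\begin{proof}
Both functionals are $1$-Lipschitz, so we may assume that $\cK$ is finite. Adding saddles with $c_j=0$ does not change $R$. So by Lemma~\ref{lem:approx} we may also assume that the inner maximum exceeds $R-\eta$ on $\cK$.

At each $x\in\gamma_j$ take area-preserving coordinates $(\xi,\zeta)$, centered and orthonormal at $x$, with the $\xi$-axis tangent to $E^u_x$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $n$, let $\tau_n$ be the time-one map of the Hamiltonian which in these charts equals
\[
c_j\,\xi\zeta\;\chi\big(-\tfrac1n\log(\xi^2+\zeta^2)\big)
\]
and vanishes elsewhere. Its support shrinks to $\bigcup\gamma_j$. The terms of its Hessian which involve derivatives of $\chi$ are uniformly $O(1/n)$. By the variational equation, at every point of such a chart
\begin{equation}\label{eq:diag}
D\tau_n=\operatorname{diag}(e^\theta,e^{-\theta})+O(1/n)\quad\text{for some }\theta\in[0,c_j].
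\end{equation}
At the center $D\tau_n=\operatorname{diag}(e^{c_j},e^{-c_j})$. Put $g_n=\tau_n\circ f$. If $\kappa$ is small, depending only on $f$ and $\cU$, then $g_n\in\cU$ for large $n$. Moreover $g_n\to f$ uniformly, and $\gamma_j$ is a saddle of $g_n$ with exponent $\lambda(f,\gamma_j)+c_j$.

Let $\mu_n$ be $g_n$-invariant measures converging, along a subsequence, to $\mu$. Then $\mu$ is $f$-invariant, and we claim that
\begin{equation}\label{eq:upper}
\limsup\lambda(g_n,\mu_n)\le\lambda(f,\mu)+\sum_jc_j\,\mu(\gamma_j).
\end{equation}
Fix $N$ and put
\[
F_N(x)=\limsup_{n\to\infty,\ y\to x}\tfrac1N\log\|Dg_n^N(y)\|.
\]
The functions under the limit are uniformly bounded. So, by Fatou's lemma for weakly converging measures, the left side of \eqref{eq:upper} is at most $\int F_N\,d\mu$.

Outside $\bigcup\gamma_j$ we have $F_N=\frac1N\log\|Df^N\|$. Let $x\in\gamma_j$. By \eqref{eq:diag}, every limit of $Dg_n^N(y)$ as $n\to\infty$ and $y\to x$ is a product of $N$ bounded upper triangular matrices of determinant one. The modulus of the first diagonal entry of each factor lies between $\|Df|E^u\|$ and $e^{c_j}\|Df|E^u\|$, evaluated at the corresponding point of $\gamma_j$. Such a product has norm at most $CN\exp\big(N(\lambda(f,\gamma_j)+c_j)\big)$, with $C$ independent of $N$. Letting $N\to\infty$ proves \eqref{eq:upper}.

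Write $\mu$ as a convex combination of the $\delta_{\gamma_j}$ and of an invariant measure giving no mass to $\bigcup\gamma_j$. Then \eqref{eq:upper} yields $\limsup Q(g_n,\varphi)\le R(\varphi)$. Fix $n$ with $g_n\in\cU$ and $Q(g_n,\cdot)<R+\eta$ on $\cK$. For all $g$ close to $g_n$ we have $P(g,\cdot)\le Q(g,\cdot)<R+\eta$ on $\cK$. Finally, apply Lemma~\ref{lem:fat} to $g_n$ and the saddles $\gamma_j$. By persistence of horseshoes, arbitrarily close to $g_n$ there are nonempty open sets of maps $g$ with $P(g,\cdot)>R-\eta$ on $\cK$.
\end{proof}

\begin{thm}\label{thm:surface}
A $C^1$-generic area-preserving diffeomorphism $f$ of a closed surface has the following properties.
\begin{enumerate}
\item For all H\"older $\varphi$ and $\psi$, the function $t\mapsto P(f,\varphi+t\psi)$ is $C^1$.
\item If $f$ is not Anosov, then for some $\varphi\in C^\infty(M)$ the function $t\mapsto P(f,t\varphi)$ is not $C^2$ on any interval.
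\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) holds on $\cA$ by \cite{Ruelle}, so we work in $\cN$. For a functional $G$ on $C(M)$ write
\[
\nabla_\tau G(\varphi,\psi)=G(\varphi+\tau\psi)+G(\varphi-\tau\psi)-2G(\varphi).
\]
If $G$ is convex, then $\nabla_\tau G(\varphi,\psi)/\tau$ decreases as $\tau\downarrow0$. Its limit is zero exactly when $t\mapsto G(\varphi+t\psi)$ is differentiable at $0$.

(1) The H\"older functions form an increasing countable union of compact subsets of $C(M)$, and a differentiable convex function on $\R$ is $C^1$. So by Baire's theorem it suffices to prove the following for a compact set $\cK\subset C(M)$ and $\eps>0$. Every open neighborhood $\cU\subset\cN$ of a map $f\in\cR'$ contains a nonempty open set of maps $g$ for which, with some $\tau>0$,
\begin{equation}\label{eq:smooth}
\nabla_\tau P(g,\cdot)<\eps\tau\quad\text{on }\cK\times\cK .
\end{equation}

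Take $\kappa$ from Lemma~\ref{lem:raise}. Let $(\psi_i)_{i\ge1}$ be dense in the unit ball of $C(M)$, and put
\[
c(\mu)=\kappa\Big(1-\sum_{i\ge1}2^{-i}\Big(\int\psi_i\,d\mu\Big)^2\Big).
\]
This function is continuous and strictly concave, with values in $[0,\kappa]$. Define
\[
G(\varphi)=\max_\mu\Big(\lambda(f,\mu)+c(\mu)+\int\varphi\,d\mu\Big),
\]
where $\mu$ runs over the $f$-invariant measures. The expression being maximized is upper semicontinuous and strictly concave. So the maximizer is unique and, by compactness, depends continuously on $\varphi$. Hence $G$ is differentiable along every line. By Dini's theorem there is $\tau>0$ with $\nabla_\tau G<\eps\tau/2$ on $\cK\times\cK$.

By Lemma~\ref{lem:approx}, $G$ is also the supremum of the same expression over the measures on saddles. Moreover $G\ge Q(f,\cdot)$. So there are finitely many saddles $\gamma_j$ such that, with $c_j=c(\delta_{\gamma_j})$, the functional $R$ of Lemma~\ref{lem:raise} is within $\eps\tau/16$ of $G$ on the compact set $\cK+\{-\tau,0,\tau\}\cK$. Applying that lemma to this set with $\eta=\eps\tau/16$ gives \eqref{eq:smooth}.

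(2) Let $\varphi$ run over a countable set of smooth functions dense in $C(M)$. Let $\cN_\varphi\subset\cN$ be the open set of maps having two saddles with different $\varphi$-averages. These sets cover $\cR'$. Fix $\varphi$, an open interval $J$ with rational endpoints, and an integer $N$. By Baire's theorem it suffices to find, in every open neighborhood $\cU\subset\cN_\varphi$ of a map $f\in\cR'$, a nonempty open set of maps $g$ such that
\begin{equation}\label{eq:rough}
\nabla_\tau P(g,\cdot)(t_0\varphi,\varphi)>N\tau^2\quad\text{for some }t_0\text{ and }\tau>0\text{ with }t_0\pm\tau\in J .
\end{equation}

Take $\kappa$ from Lemma~\ref{lem:raise}. Choose $t_0\in J$ at which the convex function $q(t)=Q(f,t\varphi)$ is differentiable. A measure realizing $q(t_0)$ has $\varphi$-average $q'(t_0)$. Mix it with a small multiple of the measure on a saddle with a different average, and apply Lemma~\ref{lem:approx}. We get a saddle $\gamma_1$ with
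\[
\int\varphi\,d\delta_{\gamma_1}\ne q'(t_0),\qquad c_1:=q(t_0)-\lambda(f,\gamma_1)-t_0\int\varphi\,d\delta_{\gamma_1}\in[0,\kappa].
\]
For these data, $R(t\varphi)$ is the maximum of $q(t)$ and an affine function which meets $q$ at $t_0$ with a different slope. So it has a corner at $t_0$, and $\nabla_\tau R(t_0\varphi,\varphi)>N\tau^2$ for small $\tau$. Lemma~\ref{lem:raise} now gives \eqref{eq:rough}.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:surface} together give the following.

\begin{cor}\label{cor:analytic}
Let $d\ge2$. A generic element $f$ of $\Diff^1(M)$, or of $\Diff^1_\omega(M)$, is a transitive Anosov diffeomorphism if and only if $t\mapsto P(f,t\varphi)$ is real analytic for every $\varphi\in C^\infty(M)$.
\end{cor}

\section{Examples}

The first two examples show that the qualifications in Theorem~\ref{thm:main} are needed.

\begin{exmp}\label{ex:exceptions}
The dichotomy does not hold for every diffeomorphism. A minimal translation of a torus has affine pressure functions. For an example with positive entropy, take Gogolev's non-Anosov diffeomorphism of the two-torus which is H\"older conjugate to an Anosov one \cite{Gogolev}. Its H\"older pressure functions are analytic.
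\end{exmp}

\begin{exmp}
Outside $\cC$ one cannot replace $\cT$ by $\cT_+$. For a Morse--Smale diffeomorphism all invariant measures have zero entropy, so $t\mapsto P(f,t\varphi)$ is linear on $[0,\infty)$.
\end{exmp}

\begin{exmp}
The constructions of Shub, Ma\~n\'e, Bonatti--D\'iaz and Bonatti--Viana give open sets of transitive non-Anosov diffeomorphisms (see \cite[Chapter 7]{BDV}). By Theorem~\ref{thm:main}, an open and dense subset of each of them lies in $\cT_+$. For Ma\~n\'e's examples, uniqueness of equilibrium states is proved in \cite{CFT} under a pressure gap condition on the potential. By Corollary~\ref{cor:states}, uniqueness for all smooth potentials fails on a $C^1$-open and dense set of the smooth members of these families.
\end{exmp}

\section{Open problems}

The perturbation in Step 3 of the proof of Theorem~\ref{thm:main} can be made $C^\infty$-small. Steps 1 and 2, however, use tools available only in the $C^1$ topology.

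\begin{que}
For $r\ge2$, does every $C^r$-open set of diffeomorphisms meet $\cA\cup\cT$?
\end{que}

We have treated only invertible maps. The problem in \cite{BoC} also covers local diffeomorphisms, and \cite{ABR} proves the generic dichotomy for flows in dimension three.

\begin{que}
Does an analogue of Theorem~\ref{thm:main} hold for local diffeomorphisms, and for vector fields in dimension at least four?
\end{que}

\end{document}
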